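\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\hh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\allowdisplaybreaks
\numberwithin{equation}{section}

\title{Decay and scattering for nonlinear Schr\"odinger equations with large potentials in the sharp range of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract }
We study $i\partial_tu+\Delta u-V(x)u+\lambda|u|^{p-1}u=0$ in $\R^d$, $d\ge3$, for $H^2$-subcritical powers $p>1+\frac2d$. The potential may be large, but has no bound state and no zero resonance. Small data in $H^2\cap L^2(|x|^4dx)$ are shown to decay at the linear rate and to scatter in $H^1$ when $p\ge1+\frac4{d+4}$. In the focusing case this condition is necessary. For $d\ge4$ the result goes below the Nakanishi--Ozawa exponent even when $V=0$. In the defocusing case we prove scattering for all $1+\frac2d<p<1+\frac4{d-2}$, for data of small energy and any finite variance, and for rough, slowly decaying potentials.

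\noindent{\bf MR Subject Classification:} 35Q55.

\section{Introduction}

This paper concerns the long time behavior of solutions to
\begin{equation}\label{nls}
\left\{\begin{array}{l}
i\partial_tu+\Delta_Vu+\lambda|u|^{p-1}u=0,\\
u(0,x)=u_0(x),
\end{array}\right.
\end{equation}
where $x\in\R^d$, $d\ge3$, $\Delta_V=\Delta-V$ with $V$ real, and $p>1$. The sign $\lambda=1$ is focusing and $\lambda=-1$ is defocusing. We write $H=-\Delta_V$ and
$$\alpha=\tfrac d2(p-1).$$
Along a localized free wave $|u|^{p-1}$ decays like $t^{-\alpha}$, so the nonlinearity is of short range when $\alpha>1$, that is, $p>1+\frac2d$. It is mass-critical when $\alpha=2$ and energy-critical when $p=1+\frac4{d-2}$. Such equations model Bose gases in an external field and light pulses in inhomogeneous media; see the references in \cite{LZ}.

Our aim is to find the short range powers for which small data in the norm
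$$\|f\|_\Sigma=\|\jx^2f\|_2+\|\jx\nabla f\|_2+\|f\|_{H^2}$$
decay and scatter, without assuming that $V$ is small or repulsive.

When $V=0$, nontrivial solutions do not scatter for $p\le1+\frac2d$ (Strauss \cite{S}, Barab \cite{B}). For defocusing short range mass-subcritical powers, Tsutsumi and Yajima \cite{TY} proved $L^2$ scattering for $H^1$ data of finite variance. Burq, Georgiev, Tzvetkov and Visciglia \cite{BGTV} obtained convergence in $H^1$, and Shen and Wu \cite{SW} lowered the weight. For either sign, small data in $L^2(\jx^{2s}dx)$ scatter when $p>1+\max(\frac2d,\frac4{d+2s})$, provided that $s<\min(2,p)$; see Cazenave and Weissler \cite{CW}, Ginibre, Ozawa and Velo \cite{GOV}, and the recent paper \cite{BFGV}. The restriction $s<p$ comes from the limited smoothness of the nonlinearity. Nakanishi and Ozawa \cite{NO} reached its endpoint, which for $d\ge4$ is the power
$$p_{NO}=1+\frac8{\sqrt{d^2+4d+36}+d+2}>1+\frac4{d+4}.$$
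We know of no scattering result for general small data in the focusing case below $p_{NO}$.

When $V\ne0$, Cuccagna, Georgiev and Visciglia \cite{CGV} treated small data for $d=1$, $p>3$. Pusateri and Soffer \cite{PS} treated a quadratic equation with a large potential in $\R^3$. The Tsutsumi--Yajima method has been extended to inverse-square and Aharonov--Bohm potentials \cite{AIMMU,FGLV}, which respect the scaling. The closest work is that of Li and Zhao \cite{LZ}. They assume that $V$ has small Kato norm, that $V$ and $\nabla V$ decay faster than $\jx^{-2d-1}$, and that $H$ has no eigenvalue and no zero resonance. For $1+\frac2d<p\le1+\frac4{d-2}$, $\lambda=\pm1$ and small $\|u_0\|_\Sigma$, their Theorem 1.1 states scattering in $H^1$ and the bound $\|u(t)\|_{2p}\lesssim t^{-\gamma}$ for $\gamma<\frac d2(1-\frac1p)$.

We will use the following conditions.

\medskip
\noindent{\bf Potential Hypothesis}\\
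The function $V\in L^d_{\rm loc}(\R^d)$ is real-valued.\\
{\it (i)} For some $c>0$, $\hh(f):=\int(|\nabla f|^2+V|f|^2)\,dx\ge c\|\nabla f\|_2^2$ for all $f\in H^1$.\\
{\it (ii)} Outside some ball, $V=V_0+V_1$, where $V_1=o(|x|^{-2})$, $V_0\ge0$ is bounded, and $|x|^\mu V_0(x)$ is nonincreasing along rays for some $\mu\in(1,2)$.\\
{\it (iii)} $|V|+\jx|\nabla V|\lesssim\jx^{-N}$ for some $N>3$.
\medskip

Condition (iii) implies (ii) with $V_0=0$ and any $\mu\in(1,2)$. Condition (i) holds for every $V\ge0$. Under (iii), it follows by compactness if $H\ge0$ and $Hf=0$ has no nonzero solution in $\dot H^1$. Thus all the potentials of \cite{LZ} satisfy (i)--(iii).

\begin{Theorem}\label{th1}
Assume (i) and (iii). Let $p>1+\frac2d$ and $(d-4)(p-1)<4$.

(a) Let $\lambda=\pm1$ and $p\ge1+\frac4{d+4}$, which is no restriction if $d=3,4$. If $\|u_0\|_\Sigma$ is small enough, then \eqref{nls} has a unique global solution $u\in C([0,\infty);\Sigma)$. It satisfies
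\begin{equation}\label{decay}
\|u(t)\|_q\le Ct^{-d(\frac12-\frac1q)},\qquad t\ge1,\quad 2\le q\le2p,
\end{equation}
and there is $u_+\in H^1$ with
\begin{equation}\label{scat}
\lim_{t\to\infty}\|u(t)-e^{it\Delta_V}u_+\|_{H^1}=0.
\end{equation}

(b) Let $\lambda=1$ and $p<1+\frac4{d+4}$. Then both \eqref{decay} and \eqref{scat} fail for some $u_0\in C_c^\infty$ of arbitrarily small $\Sigma$ norm.
\end{Theorem}

In the defocusing case every short range energy-subcritical power can be reached, and under weaker assumptions.

\begin{Theorem}\label{th2}
Assume (i) and (ii). Let $\lambda=-1$ and $1+\frac2d<p<1+\frac4{d-2}$. There are $\rho,\delta>0$, depending only on $d,p,V$, with the following property. If $u_0\in H^1$, $xu_0\in L^2$, and the solution satisfies
\begin{equation}\label{crit}
\limsup_{t\to\infty}\|u(t)\|_{L^\alpha(|x|<\rho)}<\delta,
\end{equation}
then \eqref{scat} holds, and for every $\beta\le\alpha$ with $\beta<\mu$,
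\begin{equation}\label{decay2}
\big\|\big(\nabla-\tfrac{ix}{2t}\big)u(t)\big\|_2^2+\|u(t)\|_{p+1}^{p+1}\le Ct^{-\beta},\qquad t\ge1.
\end{equation}
Whatever the size of $\|xu_0\|_2$, condition \eqref{crit} holds in each of these cases:

(a) the energy of $u_0$ is small;

(b) $p\le1+\frac4d$ and $\|u_0\|_2$ is small;

(c) $u_0$ is arbitrary, and $x\cdot\nabla V\le c|x|^{-2}$ as distributions, with $c<\frac{(d-2)^2}2$.
\end{Theorem}

\begin{remark}
Compared with \cite{LZ}, Theorem \ref{th1}(a) removes the smallness of $V$, weakens its decay, attains the endpoint decay rate, and admits energy-supercritical powers. Part (b) shows that the statement in \cite{LZ} cannot hold for $\lambda=1$, $d\ge5$ and $p<1+\frac4{d+4}$. For $V=0$ this scaling obstruction is known; see \cite{CW,BFGV}. The proof of \cite[Lemma 3.4]{LZ} interpolates between $L^2$ and $L^{2p}$ at an exponent which exceeds $2p$ when $p$ is near $1+\frac2d$, and we do not use that argument. For $\lambda=-1$, our two theorems give scattering in the whole range considered in \cite{LZ}.
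\end{remark}

\begin{remark}
Theorem \ref{th2} allows large potentials with trapping wells and with tails $|x|^{-\mu}$, $\mu>1$. If $\alpha<\mu$, then \eqref{decay2} gives the linear decay rate in $L^q$ for $2\le q\le p+1$. This covers all short range mass-subcritical powers when $V_0=0$. For $\lambda=-1$, $d\ge5$ and $p<1+\frac4{d+4}$, we do not obtain the linear rate in $L^{2p}$. We also do not know whether \eqref{crit} holds for all large data and all $V$.
\end{remark}

The proof of Theorem \ref{th1} starts from the operator $|J_V|^2$ of \cite{CGV}. With
$$w=e^{-i|x|^2/4t}u,\qquad F(z)=|z|^{p-1}z,$$
the function $|J_V|^2u$ is $t^2Hw$ up to a phase. Its equation contains two derivatives of $F(w)$, although $F$ need not be $C^2$. Following Kato \cite{K}, one may trade these for one time derivative. That leaves a source $(2-\alpha)tF(w)$, which is not integrable in time when $\alpha<2$. We make the trade only at frequencies above $t^{-1/2}$, and estimate
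\begin{equation}\label{y}
y=t^2\big(Hw-\lambda(1-e^{t\Delta})F(w)\big).
\end{equation}
The remaining sources require fewer than $p+\frac12$ derivatives of $F(w)$. This threshold is familiar from Bourdaud and Meyer \cite{BM} and from Pineau and Taylor \cite{PT}. We reach it through an inequality of Ka\l amajska and Peszek \cite{KP}. At $p=1+\frac4{d+4}$ we also need a time-weighted form of the Lorentz-space Strichartz estimates used in \cite{NO}.

For Theorem \ref{th2} we use the pseudo-conformal law of Ginibre and Velo \cite{GV}. The potential contributes a term which is large and has no sign, but which is compact. We show that it is negligible on time average as soon as $u$ is locally small. The criterion \eqref{crit} is in the spirit of Tao \cite{T}. In both theorems, scattering is deduced from decay by adapting \cite{TY,BGTV}.

Section \ref{s2} contains the linear estimates. Theorem \ref{th1} is proved in Section \ref{s3} and Theorem \ref{th2} in Section \ref{s4}.

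\bigskip
\noindent{\bf Notation and Preliminaries }
We write $X\lesssim Y$ for $X\le CY$, and $B_R=\{|x|<R\}$. For $|s|\le\frac d2$, $t\ge1$ and a function $c$ of time, set
$$\frac1{r_s}=\frac12-\frac sd,\qquad [f]_s=t^{s/2}\|f\|_{r_s},\qquad \|c\|_T^2=\int_1^T|c(t)|^2\,\frac{dt}t .$$
Let $P=e^{t\Delta}$ and $Q=1-P$. Then $[(\sqrt t\,\nabla)^kPf]_{s'}\lesssim[f]_s$ for $s'\ge s$ and $k\ge0$. With $\Lambda=x\cdot\nabla+\frac d2$, $D=\partial_t+t^{-1}\Lambda$ and $L=iD-H$, we have
\begin{equation}\label{weq}
e^{-i|x|^2/4t}(i\partial_t-H)e^{i|x|^2/4t}=L,\qquad\text{so that}\qquad Lw=-\lambda F(w).
\end{equation}
For either sign of $\lambda$ we put
$$E(t)=\hh(w(t))+\tfrac2{p+1}\|u(t)\|_{p+1}^{p+1}.$$

Under (i) and (ii), $H$ is self-adjoint on $H^2$, and $e^{-itH}$ is uniformly bounded on $H^{\pm1}$. Moreover $H$ has no eigenvalue. Nonpositive ones are excluded by (i), and positive ones by \cite{IJ}, since $V\in L^{d/2}_{\rm loc}$ and $V=o(|x|^{-1})$.

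\begin{Proposition}[Strichartz estimate, \cite{KT} and {\cite[Lemma 1.3, Theorem 1.12]{M}}]\label{str}
Let $V\in L^{d/2}$ satisfy (i). If $(i\partial_t-H)z=f$ on an interval containing $t_0$, and $0\le s,s'\le1$, then
$$\|z\|_{L_t^{2/s}L_x^{r_s}}\lesssim\|z(t_0)\|_2+\|f\|_{L_t^{(2/s')'}L_x^{r_{-s'}}}.$$
\end{Proposition}

\begin{Proposition}[Cauchy theory, {\cite[Chapters 4--6]{C}}]\label{cauchy}
Let $V\in L^d+L^\infty$ be real.

(a) If $p<1+\frac4{d-2}$, then \eqref{nls} is locally well-posed in $H^1$. The mass and the energy $\hh(u)-\frac{2\lambda}{p+1}\|u\|_{p+1}^{p+1}$ are conserved. The properties $u\in H^2$ and $xu\in L^2$ persist, with continuity in time. The solution is global if $\lambda=-1$ or $p<1+\frac4d$.

(b) If $V\in L^\infty$, $(d-4)(p-1)<4$ and $u_0\in H^2$, there is a unique maximal solution $u\in C([0,T^*);H^2)\cap C^1([0,T^*);L^2)$. It conserves mass, $\partial_tu\in L^{2/s}_{\rm loc}L^{r_s}$ for $0\le s<1$, and $\|u(t)\|_{H^2}\to\infty$ as $t\to T^*$ if $T^*<\infty$.
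\end{Proposition}

\section{Resolvent, Strichartz and local decay estimates}\label{s2}

We begin with two estimates under (i) and (iii). The first is a Sobolev inequality for $H$.

\begin{Lemma}\label{sob}
Let $0\le s\le\min(2,\frac d2)$ and $(d,s)\ne(4,2)$. Then
$$\|f\|_{r_s}\lesssim\|f\|_2^{1-s/2}\|Hf\|_2^{s/2},\qquad f\in H^2.$$
\end{Lemma}
\begin{proof}
By interpolation we may assume $s\ge1$. For $k>0$ let $g=(k-\Delta)^{-1}(H+k)f$ and $z=f-g$. The usual Gagliardo--Nirenberg inequality gives $\|g\|_{r_s}\lesssim k^{s/2-1}\|(H+k)f\|_2$. We have $(H+k)z=-Vg$. Pairing with $z$ and using (i), we get
$$\|\nabla z\|_2\lesssim\|Vg\|_{r_{-1}}\le\|V\|_{d/(1+s)}\|g\|_{r_s}.$$
Also $(k-\Delta)z=-Vg-Vz$, so
$$\|\Delta z\|_2\le\|V\|_{d/s}\|g\|_{r_s}+\|V\|_d\|z\|_{r_1}\lesssim\|g\|_{r_s}.$$
Since $\|z\|_{r_s}\lesssim\|\nabla z\|_2+\|\Delta z\|_2$, we obtain $\|f\|_{r_s}\lesssim k^{s/2-1}\|(H+k)f\|_2$. Take $k=\|Hf\|_2/\|f\|_2$.
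\end{proof}

\begin{Lemma}[Weighted Strichartz estimate]\label{wstr}
Let $0<s,s'\le1$ and $(i\partial_t-H)z=f$ on $[1,T]$. Then, uniformly in $T$,
$$\sup_{[1,T]}\|z\|_2+\big\|[z]_s\big\|_T\lesssim\|z(1)\|_2+\big\|[tf]_{-s'}\big\|_T .$$
\end{Lemma}
\begin{proof}
First let $V=0$. Let $\Gamma_{jk}$, $k\le j$, be the Duhamel operator with input restricted to $[2^k,2^{k+1}]$ and output restricted to $[2^j,2^{j+1}]$. Measure the input by $\|[tf]_{-s'}\|_T$ and the output by $\|[z]_s\|_T$. By Proposition \ref{str} and H\"older's inequality in time, $\|\Gamma_{jk}\|\lesssim1$ for all $s,s'\in[0,1]$. If $s=s'=1$ and $j\ge k+2$, the estimate $\|e^{it\Delta}\|_{L^{r_{-1}}\to L^{r_1}}\lesssim|t|^{-1}$ gives $\|\Gamma_{jk}\|\lesssim2^{-(j-k)/2}$. Interpolation yields
$$\|\Gamma_{jk}\|\lesssim2^{-\min(s,s')(j-k)/2}.$$
Young's inequality in $\ell^2$ now bounds the Duhamel operator. The homogeneous estimate and the $L^\infty_tL^2_x$ estimate follow from the case $s=s'$ by the $TT^*$ argument.

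For general $V$, let $z_0$ solve the free equation with the same data and source. The case $s=1$ bounds $z_0$ in $L^2_tL^{r_1}_x$. Multiplication by $V$ maps this space to $L^2_tL^{r_{-1}}_x$, and $(i\partial_t-H)(z-z_0)=Vz_0$. So Proposition \ref{str} bounds $z$ in $L_t^2L_x^{r_1}$. Finally apply the free estimate to $(i\partial_t+\Delta)z=f+Vz$.
\end{proof}

In the rest of this section we assume only (i) and (ii). Extend $V_0$ inside the ball of (ii) as a multiple of $|x|^{-\mu}$, in such a way that
\begin{equation}\label{V0}
0\le V_0(\tau x)\le\tau^{-\mu}V_0(x),\qquad \tau\ge1,\ x\ne0.
\end{equation}
Put $V_1=V-V_0$ on all of $\R^d$. As $\mu<2$, we have $|x|V_1\in L^d_{\rm loc}$.

\begin{Lemma}\label{cpt}
For every $\eps>0$ there are $R$ and $C$ such that
\begin{equation}\label{cpt1}
\big\||x|V_1f\big\|_2\le\eps\|\nabla f\|_2+C\|f\|_{L^2(B_R)},\qquad f\in H^1.
\end{equation}
Moreover $|\langle V_1f,g\rangle|\lesssim\|\nabla f\|_2\|\nabla g\|_2$ and $\hh(f)\sim\|\nabla f\|_2^2+\int V_0|f|^2$.
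\end{Lemma}
\begin{proof}
Split $|x|V_1$ into a part bounded by a small multiple of $|x|^{-1}$, a part small in $L^d$, and a bounded part with compact support. The inequalities of Hardy and Sobolev give \eqref{cpt1}. The other claims follow from \eqref{cpt1}, Hardy's inequality and (i).
\end{proof}

\begin{Lemma}[Averaged local decay]\label{rage}
For every $R>0$,
$$\lim_{T\to\infty}\ \sup_{f\in H^1,\ \hh(f)\le1}\ \frac1T\int_{-T}^T\|e^{-itH}f\|_{L^2(B_R)}^2\,dt=0.$$
\end{Lemma}
\begin{proof}
By (i) and the theorems of Sobolev and Rellich, the densely defined map $H^{1/2}f\mapsto1_{B_R}f$ extends to a compact operator $K$ on $L^2$. Since $H$ has no eigenvalue, the RAGE theorem \cite[Section 5.4]{CFKS} shows that $\frac1T\int_{-T}^Te^{itH}K^*Ke^{-itH}dt\to0$ in operator norm.
\end{proof}

\section{The corrected commutator operator and proof of Theorem \ref{th1}}\label{s3}

In Subsection \ref{s31} we derive the equation for $y$ and estimate its terms. In Subsection \ref{s32} we prove decay, deduce scattering, and show that the range of $p$ is sharp.

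\subsection{The corrected commutator operator}\label{s31}

Let $V$ and $p$ be as in Theorem \ref{th1}(a). We fix
$$\theta=\tfrac12(d-4)(p-1)\quad(d\ge5),\qquad 0<\theta<\min\big(1,2(\alpha-1)\big)\quad(d=3,4),$$
and put $\bar q=d(p-1)/\theta$. Then $0<\theta<2$, and $\bar q=r_s$ with $s=\frac{\alpha-\theta}{p-1}$ admissible in Lemma \ref{sob}. Furthermore
\begin{equation}\label{room}
\alpha-1-\tfrac\theta2\ge0 .
\end{equation}
The inequality is strict for $d=3,4$. For $d\ge5$ it is exactly the assumption $p\ge1+\frac4{d+4}$.

\begin{Lemma}\label{loc}
If $u_0\in\Sigma$, then $u\in C([0,T^*);\Sigma)$, and $\partial_tu$, $\jx\nabla u$, $\jx^2u$ belong to $L^{4/\theta}_{\rm loc}L^{r_{\theta/2}}$. If $T^*<\infty$, then $\|u(t)\|_{\bar q}$ is unbounded. If $\|u_0\|_\Sigma$ is small, then $T^*>1$ and $\|u(1)\|_\Sigma\lesssim\|u_0\|_\Sigma$.
\end{Lemma}
\begin{proof}
Suppose $\|u\|_{\bar q}\le K$ on an interval. Then $|u|^{p-1}$ is bounded in $L^{d/\theta}$ and $\theta<2$. Hence, on subintervals whose length depends only on $K$, a source $O(|u|^{p-1}|z|)$ can be absorbed in the Strichartz estimate for $z$ with $s=s'=\frac\theta2$.

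Apply this first to $z=\partial_tu$. Since
$$\|F(u)\|_2\le K^{p-1}\|u\|_{r_\theta}\le\tfrac12\|\Delta u\|_2+C_K\|u\|_2,$$
the equation then bounds $\|u\|_{H^2}$. Next apply it to $z=\omega\nabla u$ and to $z=\omega^2u$, where $\omega=\jx/\langle x/n\rangle$. The additional sources are $O(|\nabla^2u|+|\nabla u|+|u|)$ and $O(\omega|\nabla u|+|u|)$ respectively, uniformly in $n$. Let $n\to\infty$. Duhamel's formula gives continuity in $\Sigma$. All the bounds are linear in $\|u_0\|_\Sigma$, so the last claim follows by a continuity argument with $K=1$.
\end{proof}

Let $F'$ be the real derivative of $F$, and set $U=2V+x\cdot\nabla V$.

\begin{Lemma}\label{yeq}
For $1\le t<T^*$, the function $y$ in \eqref{y} satisfies
\begin{align}
t^2Dw&=-iy+i\lambda t^2PF(w),\label{Dw}\\
Ly&=itUw-\lambda t^2VPF(w)+\lambda(1-i)t^2\Delta PF(w)\notag\\
&\qquad-i\lambda(2-\alpha)tQF(w)-i\lambda Q\big(F'(w)\,t^2Dw\big).\label{Ly}
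\end{align}
\end{Lemma}
\begin{proof}
Identity \eqref{Dw} restates \eqref{weq}. From $[\Lambda,\Delta]=-2\Delta$ we obtain the commutators $[D,t^2H]=tU$ and $[D,Q]=\Delta P$. Since $F'(z)z=pF(z)$, we have $D(F(w))=F'(w)Dw-\frac\alpha tF(w)$. The chain rule applies because $\partial_tw$ and $\jx\nabla w$ are locally bounded in $L^2$. Thus, as distributions,
\begin{align*}
L(t^2Hw)&=itUw-\lambda t^2HF(w),\\
D(t^2QF(w))&=(2-\alpha)tQF(w)+t^2\Delta PF(w)+Q\big(F'(w)\,t^2Dw\big).
\end{align*}
Therefore $Ly=itUw-\lambda t^2HPF(w)-i\lambda D(t^2QF(w))$, which is \eqref{Ly}.
\end{proof}

We now set up the continuity argument. For $d\ge4$ let
$$\nu=0,\qquad \kappa_1=1-\tfrac\theta2,\qquad s_0=2-\tfrac{\kappa_1}4 .$$
For $d=3$ let $\kappa_1=1$, $s_0=\frac32$, and let $\nu>0$ be small, with $\nu(p-1)\le\alpha-1-\frac\theta2$. In both cases $\theta+\kappa_1<2$. Assume that, for some $\eps\le1$,
\begin{equation}\label{boot}
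m(t):=\|u_0\|_2+t^2\|Hw(t)\|_2\le\eps t^\nu,\qquad1\le t\le T .
\end{equation}
We use the notation $\eta=\eps^{p-1}$, $w_1=Pw$, $w_2=Qw$, and
\begin{gather*}
W=(|w|+|w_1|)^{p-1},\qquad A=\|w_1\|_\infty+\sqrt t\,\|\nabla w_1\|_\infty,\\
\ell(t)=t^{2-s_0-\kappa_1/2}\|u_0\|_2^{1-s_0/2}m(t)^{s_0/2},\qquad c_\kappa(t)=[t^2Hw]_\kappa+\ell(t).
\end{gather*}
The power of $t$ in $\ell$ is negative for $d\ge4$ and zero for $d=3$. Hence
\begin{equation}\label{ell}
c_0\le2m,\qquad\|\ell\|_T\lesssim\|u_0\|_2^{1-s_0/2}\eps^{s_0/2}T^\nu .
\end{equation}

\begin{Lemma}\label{basic}
Assume \eqref{boot}, and let $0\le\kappa<2-\kappa_1$. Then
\begin{gather}
t^{1-\theta/2}\|w\|_{\bar q}^{p-1}+tA^{p-1}\lesssim\eta,\qquad[tWz]_s\lesssim\eta[z]_{s+\theta}\quad(-1\le s\le\tfrac d2-\theta),\label{b1}\\
[t^2\jx^{-N}w]_{-\kappa_1}+[t^2\jx^{-N}w_1]_{-\kappa_1}\lesssim\ell,\label{b2}\\
[tw_2]_s\lesssim c_\kappa\quad(\kappa\le s<2-\kappa_1),\qquad[t^2\nabla^2w_1]_s\lesssim c_\kappa\quad(\kappa\le s<\tfrac d2).\label{b3}
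\end{gather}
\end{Lemma}
\begin{proof}
Lemma \ref{sob} gives $\|w\|_{\bar q}^{p-1}\lesssim t^{\theta-\alpha}m^{p-1}$. Also $A\lesssim t^{-d/(2\bar q)}\|w\|_{\bar q}$ and $\|W\|_{d/\theta}\lesssim\|w\|_{\bar q}^{p-1}$. So \eqref{b1} follows from \eqref{room}, the choice of $\nu$, and H\"older's inequality. For \eqref{b2}, use $\jx^{-N}\in L^{d/(s_0+\kappa_1)}$ and Lemma \ref{sob} with $s=s_0$. Finally,
$$w_2=\int_0^te^{\tau\Delta}(Hw-Vw)\,d\tau,\qquad-\Delta w_1=P(Hw-Vw).$$
The heat kernel bounds, \eqref{b2} and the Calder\'on--Zygmund inequality give \eqref{b3}. The integral in $\tau$ converges because $s+\kappa_1<2$.
\end{proof}

The next inequality is of the type proved in \cite{KP}. We include the short proof.

\begin{Lemma}\label{kp}
Let $n\ge2$, $0\le k<1$, and let $f\in\bigcap_jH^j$ be complex-valued. Then
$$\int_{\{f\ne0\}}|f|^{-k}|\nabla f|^n\,dx\lesssim\int|f|^{n/2-k}|\nabla^2f|^{n/2}\,dx .$$
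\end{Lemma}
\begin{proof}
Let $g$ be the real or imaginary part of $f$, and let a prime denote one partial derivative. For $a>0$ put $\varphi(z)=(a^2+z^2)^{-k/2}$ and $\psi(z)=\int_0^z\varphi$. Since $k<1$, we have $|\psi(z)|\lesssim|z|\varphi(z)$ uniformly in $a$. Integration by parts and H\"older's inequality give
$$I:=\int\varphi(g)|g'|^n=-(n-1)\int\psi(g)|g'|^{n-2}g''\lesssim I^{1-\frac2n}\Big(\int\varphi(g)|gg''|^{n/2}\Big)^{\frac2n}.$$
Thus $I\lesssim\int|g|^{n/2-k}|g''|^{n/2}$. Let $a\to0$ and use $|g|\le|f|$ on both sides.
\end{proof}

We turn to the nonlinear terms. Put $G(z)=|z|^{2p-2}z$ and $\mathcal R=PF(w)-F(w_1)$.

\begin{Lemma}\label{nonl}
Assume \eqref{boot}, and let $\kappa\ge0$ be small enough in terms of $d,p,\theta$. Then for $|s|\le\kappa$ and $0\le s'\le1$,
$$[t^2Ww_2]_s+[t^2QF(w)]_s+[t^3\Delta PF(w)]_s+[t^3QG(w_1)]_s+[t^2\mathcal R]_{s'}\lesssim\eta c_\kappa .$$
\end{Lemma}
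\begin{proof}
{\bf Step 1.} Removal of $w_2$. For small $\kappa$ we have $\kappa\le s+\theta<2-\kappa_1$. Hence \eqref{b1} and \eqref{b3} give
\begin{equation}\label{diff}
[t^2(F(w)-F(w_1))]_s\lesssim[t^2Ww_2]_s\lesssim\eta c_\kappa .
\end{equation}

{\bf Step 2.} Second differences. Write $f=w_1$, $r=r_s$, $p_0=\min(p,2)$ and $\delta_h^2g=g(\cdot+h)+g(\cdot-h)-2g$. If $p>\frac32$, let $\sigma=2$. If $p\le\frac32$, choose $\sigma$ with
$$\max(p,2p-\alpha)<\sigma<p+\tfrac12,$$
which is possible since $\alpha>1$. We claim that, for $|h|\le\sqrt t$,
\begin{equation}\label{second}
[t^2\delta_h^2F(f)]_s+[t^3\delta_h^2G(f)]_s\lesssim(|h|/\sqrt t)^\sigma\eta c_\kappa .
\end{equation}
Write $f(\cdot\pm h)=f\pm b+e_\pm$ with $b=h\cdot\nabla f$. By homogeneity, considering $|b|\le|f|/2$ and $|b|>|f|/2$ separately,
$$|F(f+b)+F(f-b)-2F(f)|\lesssim|b|^\sigma(|f|+|b|)^{p-\sigma}.$$
Since $p_0\le\sigma$ and $|f|+|b|\le A$, it follows that almost everywhere
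\begin{equation}\label{point}
|\delta_h^2F(f)|\lesssim|h|^\sigma A^{p-p_0}|f|^{p_0-\sigma}|\nabla f|^\sigma+\sum_\pm\big(|f(\cdot\pm h)|+|f|+|b|\big)^{p-1}|e_\pm| .
\end{equation}
The same bound holds for $\delta_h^2G(f)$ with an extra factor $A^{p-1}\lesssim t^{-1}$. So it suffices to estimate the right side of \eqref{point}.

The coefficient of $|e_\pm|$ has $L^{d/\theta}$ norm $\lesssim\|w\|_{\bar q}^{p-1}$, and Taylor's formula gives $[e_\pm]_{s+\theta}\lesssim|h|^2[\nabla^2f]_{s+\theta}$. By \eqref{b1} and \eqref{b3}, the sum contributes $O(|h|^2t^{-1}\eta c_\kappa)$ to \eqref{second}.

Call the first term $X$. For small $\kappa$ we have $r\sigma\ge2$ and $0\le r(\sigma-p_0)<1$. Therefore Lemma \ref{kp} yields
\begin{equation}\label{X}
\|X\|_r\lesssim|h|^\sigma A^{p-p_0}\big\||f|^{p_0-\sigma/2}|\nabla^2f|^{\sigma/2}\big\|_r .
\end{equation}

Suppose $p>\frac32$, and put $\theta_0=d(p_0-1)/\bar q\in(0,\theta]$. The last norm is at most $\|f\|_{\bar q}^{p_0-1}\|\nabla^2f\|_{r_{s+\theta_0}}$. Also $A^{p-p_0}\lesssim t^{-(\theta-\theta_0)/2}\|w\|_{\bar q}^{p-p_0}$. Thus
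$$[t^2X]_s\lesssim|h|^2t^{-\theta/2}\|w\|_{\bar q}^{p-1}c_\kappa\lesssim|h|^2t^{-1}\eta c_\kappa .$$

Suppose $p\le\frac32$, so that $d\ge5$ and $\nu=0$. Define $s_1$ by
$$(p-\tfrac\sigma2)s_1+\tfrac\sigma2\kappa=\alpha+s .$$
Since $2p-\alpha<\sigma<2$, we have $2+\kappa<s_1<\frac d2$ for small $\kappa$. By H\"older's inequality, the last norm in \eqref{X} is at most $\|f\|_{r_{s_1}}^{p-\sigma/2}\|\nabla^2f\|_{r_\kappa}^{\sigma/2}$. Sobolev's inequality and \eqref{b3}, used with both $0$ and $\kappa$, give
$$[tf]_{s_1}+[t^2\nabla^2f]_\kappa\lesssim[t^2\nabla^2f]_{s_1-2}+[t^2\nabla^2f]_\kappa\lesssim\min(c_0,c_\kappa).$$
Collecting the powers of $t$, we find
$$[t^2X]_s\lesssim(|h|/\sqrt t)^\sigma\,t^{2-p-\alpha/2}\,c_0^{p-1}c_\kappa .$$
Here $2-p-\frac\alpha2=1-\frac14(d+4)(p-1)\le0$ and $c_0\le2\eps$. This proves \eqref{second}.

{\bf Step 3.} Conclusion. The operators $Q$ and $t\Delta P$ have even kernels of mean zero with Gaussian decay at scale $\sqrt t$. Moreover $\|\delta_{nh}^2g\|_r\le n^2\|\delta_h^2g\|_r$ for $n\in\mathbb N$. Hence
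$$\|Qg\|_r+\|t\Delta Pg\|_r\lesssim\sup_{|h|\le\sqrt t}\|\delta_h^2g\|_r .$$
With \eqref{diff} and \eqref{second}, this bounds all the terms except $\mathcal R$.

Averaging Plancherel's identity over $|h|\le a$ shows that
$$\|\min(1,a^2|\xi|^2)\hat g\|_2\lesssim\sup_{|h|\le a}\|\delta_h^2g\|_2 .$$
Use this with $a=2^{-j}\sqrt t$, $j\ge0$, and sum, applying \eqref{second} with $s=0$. As $\sigma>1$, we obtain $t^{5/2}\|\nabla QF(f)\|_2\lesssim\eta c_\kappa$. Sobolev's inequality and interpolation give $[t^2QF(f)]_{s'}\lesssim\eta c_\kappa$. Since $\mathcal R=P(F(w)-F(f))-QF(f)$, the bound for $\mathcal R$ follows from \eqref{diff} with $s=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}\label{s32}

We first close the continuity argument.

\begin{Lemma}\label{main}
Under the assumptions of Theorem \ref{th1}(a), $T^*=\infty$ and $m(t)\lesssim\|u_0\|_\Sigma\,t^\nu$ for $t\ge1$.
\end{Lemma}
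\begin{proof}
Let $\eps_0=\|u_0\|_\Sigma$, and assume \eqref{boot} with $\eps=K\eps_0$. Fix $\kappa\in(0,\frac\theta2)$ as in Lemma \ref{nonl}, so small that $F$ maps $H^2$ into $L^{r_\kappa}$. By \eqref{Dw} and Lemma \ref{loc}, the quantity
$$Y=\sup_{[1,T]}\|y\|_2+\big\|[y]_\kappa\big\|_T+\big\|[y]_{\theta/2}\big\|_T$$
is finite, and $\|y(1)\|_2+m(1)\lesssim\eps_0$.

We have $t^2Hw=y+\lambda t^2QF(w)$. In particular $c_\kappa$ is finite for almost every $t$. Apply Lemma \ref{nonl} with $\kappa$ and with $0$. For small $\eta$, absorption gives
\begin{equation}\label{recover}
c_\kappa\lesssim[y]_\kappa+\ell,\qquad m\lesssim\eps_0+\|y\|_2 .
\end{equation}

Next we estimate $tLy$ from \eqref{Ly}. Write $PF(w)=F(w_1)+\mathcal R$. Since $F'(z)(iF(z))=iG(z)$, identity \eqref{Dw} gives
$$F'(w)\,t^2Dw=F'(w)(-iy+i\lambda t^2\mathcal R)+i\lambda t^2G(w_1)+\lambda t^2Z,$$
where $Z=\big(F'(w)-F'(w_1)\big)(iF(w_1))$. By homogeneity,
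$$|Z|\lesssim|w_2|(|w|+|w_1|)^{p-2}|w_1|^p\le A^{p-1}W|w_2| .$$
The operator $Q$ is bounded on every $L^r$. Lemmas \ref{basic} and \ref{nonl} give the following bounds, which cover all the terms of $tLy$:
\begin{gather*}
[t^2Uw]_{-\kappa_1}+[t^3VF(w_1)]_{-\kappa_1}\lesssim\ell,\qquad
[t^3V\mathcal R]_{-1}\le\|V\|_{d/2}[t^2\mathcal R]_1\lesssim\eta c_\kappa,\\
[t^3\Delta PF(w)]_{-\kappa}+[t^2QF(w)]_{-\kappa}+[t^3QG(w_1)]_{-\kappa}+[t^3Z]_{-\kappa}\lesssim\eta c_\kappa,\\
[tF'(w)(-iy+i\lambda t^2\mathcal R)]_{-\theta/2}\lesssim\eta\big([y]_{\theta/2}+c_\kappa\big).
\end{gather*}
Apply Lemma \ref{wstr} to $e^{i|x|^2/4t}y$, treating each source with its own exponent. With \eqref{recover} this gives
$$Y\lesssim\eps_0+\|\ell\|_T+\eta Y .$$
By \eqref{ell} and \eqref{recover}, for small $\eta$ we obtain
$$m(T)\le C\big(K^{-1}+K^{s_0/2-1}\big)\eps T^\nu .$$
Since $s_0<2$, we can choose first $K$ large and then $\eps_0$ small, so that $m(1)\le\eps/2$ and $m(T)\le\frac12\eps T^\nu$. By continuity, \eqref{boot} holds on $[1,T^*)$. Then $\|u\|_{\bar q}$ is bounded by \eqref{b1}, and $T^*=\infty$ by Lemma \ref{loc}.
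\end{proof}

The next lemma derives scattering from decay, and will also be used in Section \ref{s4}. Its first step follows \cite{TY} and its second follows \cite{BGTV}.

\begin{Lemma}\label{sc}
Assume (i) and (ii), and let $\lambda=\pm1$. Let $u\in C([1,\infty);H^1\cap L^{p+1})$ solve the equation in \eqref{nls}, with $xu\in C([1,\infty);L^2)$. Suppose that $E(t)\lesssim t^{-\beta}$ with $1<\beta\le\min(\alpha,\mu)$. Then \eqref{scat} holds, and $v(t,x)=t^{d/2}w(t,tx)$ satisfies
\begin{equation}\label{rate}
\|v(t)-v(\tau)\|_2^2\lesssim\tau^{1-\beta},\qquad t\ge\tau\ge1 .
\end{equation}
\end{Lemma}
\begin{proof}
{\bf Step 1.} Convergence in $L^2$. By \eqref{weq},
$$i\partial_tv=-t^{-2}\Delta v+V(tx)v-\lambda t^{-\alpha}F(v).$$
Define
$$e_t(f)=t^{-2}\|\nabla f\|_2^2+\int V_0(tx)|f|^2\,dx+t^{-\alpha}\|f\|_{p+1}^{p+1}.$$
By Lemma \ref{cpt} and scaling, $e_t(v(t))\sim E(t)$, and $|\langle\partial_tv(t),f\rangle|\lesssim e_t(v(t))+e_t(f)$. By \eqref{V0}, $e_t(f)\le(\tau/t)^\beta e_\tau(f)$ for $t\ge\tau$. Therefore $|\langle\partial_tv(t),v(\tau)\rangle|\lesssim t^{-\beta}$. Conservation of mass gives
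$$\|v(t)-v(\tau)\|_2^2=-2\,{\rm Re}\int_\tau^t\langle\partial_tv(t'),v(\tau)\rangle\,dt'\lesssim\tau^{1-\beta}.$$
This is \eqref{rate}. Let $v_+$ be the limit of $v(t)$ in $L^2$.

{\bf Step 2.} Convergence in $H^1$. Let $\omega_R=(|x|-R)_+$. The local conservation of mass yields
$$\Big|\frac d{dt}\|\omega_Rv\|_2\Big|\le2t^{-2}\|\nabla v\|_2\lesssim t^{-1-\beta/2}.$$
So $\sup_{t\ge\tau}\|\omega_Rv(t)\|_2\le\|\omega_Rv(\tau)\|_2+C\tau^{-\beta/2}$. This is small if first $\tau$ and then $R$ are large. Together with Step 1, it shows that $xv(t)\to xv_+$ in $L^2$.

Put $S_tg=e^{i|x|^2/4t}t^{-d/2}g(x/t)$. Then $u=S_tv$ and $\nabla u=S_t(\frac i2xv)+o(1)$ in $L^2$, because $\|\nabla w\|_2\to0$. Recall that for $\phi\in L^2$,
$$\big\|e^{it\Delta}\phi-S_t\big((2i)^{-d/2}\hat\phi(\cdot/2)\big)\big\|_2\to0 .$$
Define $\phi\in H^1$ by $(2i)^{-d/2}\hat\phi(\cdot/2)=v_+$. Applying this formula to $\phi$ and $\nabla\phi$ gives $\|u(t)-e^{it\Delta}\phi\|_{H^1}\to0$.

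{\bf Step 3.} The wave operator. If $\hat\psi\in C_c^\infty(\R^d\setminus\{0\})$, then $\|Ve^{it\Delta}\psi\|_2\lesssim t^{-\mu}$ by nonstationary phase. By Cook's argument, $e^{itH}e^{it\Delta}\psi$ converges in $L^2$. So does
$$He^{itH}e^{it\Delta}\psi=e^{itH}e^{it\Delta}(-\Delta\psi)+e^{itH}Ve^{it\Delta}\psi .$$
The operators $e^{itH}e^{it\Delta}$ are uniformly bounded on $H^1$. By density, $e^{itH}e^{it\Delta}\phi$ converges in $H^1$ to some $u_+$, and \eqref{scat} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(a)]
Since $\alpha/p<\min(2,\frac d2)$, Lemmas \ref{sob} and \ref{main} give
$$\|u(t)\|_q\lesssim t^{-d(\frac12-\frac1q)+\nu}\quad(2\le q\le2p),\qquad\hh(w)\le\|w\|_2\|Hw\|_2\lesssim t^{-2+\nu}.$$
Fix $1<\beta<\min(\alpha,2)$ and take $\mu\in(\beta,2)$. For small $\nu$ we have $E(t)\lesssim t^{-\beta}$, so Lemma \ref{sc} gives \eqref{scat}.

If $d\ge4$, then $\nu=0$ and \eqref{decay} is proved. If $d=3$, Lemma \ref{sob} also gives $\|v(t)\|_\infty\lesssim t^\nu$. Interpolating with \eqref{rate}, we get
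$$\|v(t)-v(\tau)\|_{2p}\lesssim\tau^{\nu-\frac{\beta-1}{2p}},\qquad\tau\le t\le2\tau .$$
Take $\nu<\frac{\beta-1}{2p}$ and sum over dyadic $\tau$. Then $v$ is bounded in $L^2\cap L^{2p}$, which is \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(b)]
Take $\phi\in C_c^\infty(\R^d\setminus\{0\})$ with $\|\nabla\phi\|_2^2<\frac2{p+1}\|\phi\|_{p+1}^{p+1}$, and let $u_0(x)=k^{2/(p-1)}\phi(kx)$. As $k\to0$,
$$\|u_0\|_\Sigma\lesssim k^{\frac2{p-1}-\frac d2-2}\to0 .$$
The quantities $\|\nabla u_0\|_2^2$ and $\|u_0\|_{p+1}^{p+1}$ scale in the same way, while $\int V|u_0|^2=o(\|\nabla u_0\|_2^2)$. So the energy is negative for small $k$. The solution is global and $\hh\ge0$, whence $\inf_t\|u(t)\|_{p+1}>0$. This contradicts \eqref{decay}. It also contradicts \eqref{scat}, since by Proposition \ref{str}, $\|e^{-itH}u_+\|_{p+1}\to0$ along a sequence of times.
\end{proof}

\section{The pseudo-conformal energy and proof of Theorem \ref{th2}}\label{s4}

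In this section $V$, $p$ and $\lambda=-1$ are as in Theorem \ref{th2}, and $u$ is the global solution with $u_0\in H^1$, $xu_0\in L^2$.

\subsection{The pseudo-conformal energy}

Since $|x|V\in L^d+L^\infty$, the quadratic form
$$\mathcal B(f)=2\|\nabla f\|_2^2+\int V\,{\rm div}(x|f|^2)\,dx$$
is bounded on $H^1$.

\begin{Lemma}\label{pc}
For $t>0$ and $f\in H^1$,
\begin{gather}
tE'(t)=-\mathcal B(w)-\tfrac{2\alpha}{p+1}\|u\|_{p+1}^{p+1},\label{pc1}\\
\mathcal B(f)\ge\mu\hh(f)-C\|\nabla f\|_2\big\||x|V_1f\big\|_2 .\label{pc2}
\end{gather}
\end{Lemma}
\begin{proof}
Let $I_1=\|xu\|_2^2$ and $I_2={\rm Im}\int\bar u\,x\cdot\nabla u\,dx$. The virial identities read
$$I_1'=4I_2,\qquad I_2'=\mathcal B(u)+\tfrac{2\alpha}{p+1}\|u\|_{p+1}^{p+1}.$$
As in \cite[Section 6.5]{C}, the second is obtained for $H^2$ data with a compactly supported cutoff of the vector field $x$, and then by passing to the limit. We leave the derivative off $V$, so the limit requires only that $|x|V$ map $H^1$ to $L^2$. Now
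$$\|\nabla w\|_2^2=\|\nabla u\|_2^2-\frac{I_2}t+\frac{I_1}{4t^2},\qquad|w|=|u|.$$
Thus $E(t)+I_2/t-I_1/(4t^2)$ is the conserved energy, and differentiation gives \eqref{pc1}.

For $f\in C_c^\infty$, \eqref{V0} gives
$$\tau^{-d}\int V_0(x)|f(x/\tau)|^2\,dx\le\tau^{-\mu}\int V_0|f|^2\,dx,\qquad\tau\ge1 .$$
Differentiating at $\tau=1$ yields $\int V_0\,{\rm div}(x|f|^2)\ge\mu\int V_0|f|^2$. By Hardy's inequality, the terms containing $V_1$ are $O(\|\nabla f\|_2\||x|V_1f\|_2)$. This proves \eqref{pc2}, by density.
\end{proof}

The error in \eqref{pc2} need not be small at any given time. The next lemma shows that it is small on average.

\begin{Lemma}\label{avg}
Given $R,\eps>0$, there are $T,\rho,\delta,t_*>0$, independent of $u$, with the following property. If $I\subset[t_*,\infty)$ is an interval of length $T$ and $\sup_{t\in I}\|u(t)\|_{L^\alpha(B_\rho)}\le\delta$, then
$$\int_I\|w\|_{L^2(B_R)}^2\,dt\le\eps\int_I\hh(w)\,dt .$$
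\end{Lemma}
\begin{proof}
Let $a^2=\frac1T\int_I\hh(w)\,dt$, and pick $t_0\in I$ with $\hh(w(t_0))\le a^2$. For $\rho\ge2R$, let $\chi$ be a fixed bump function rescaled so that it equals $1$ on $B_{\rho/2}$ and is supported in $B_\rho$. Put $f=\chi w$. By Lemma \ref{cpt} and Hardy's inequality, $\hh(f)\lesssim\hh(w)$ uniformly in $\rho$. By \eqref{weq},
$$(i\partial_t-H)f=2\nabla\chi\cdot\nabla w+(\Delta\chi)w-\frac it\chi\Lambda w+\chi F(w).$$
Hardy's inequality bounds the first three terms in $L^2$ by $C(\rho^{-1}+\rho/t_*)\|\nabla w\|_2$. For the last term,
$$\|\chi F(w)\|_{H^{-1}}\lesssim\big\||u|^{p-1}\big\|_{L^{d/2}(B_\rho)}\|w\|_{r_1}\lesssim\delta^{p-1}\|\nabla w\|_2 .$$
Let $\zeta=\rho^{-1}+\rho/t_*+\delta^{p-1}$ and $g(t)=f(t)-e^{-i(t-t_0)H}f(t_0)$. Duhamel's formula and the conservation of $\hh$ by $e^{-itH}$ give
$$\|g(t)\|_{H^{-1}}\lesssim\zeta Ta,\qquad\|\nabla g(t)\|_2\lesssim\hh(w(t))^{1/2}+a .$$
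Now use $\|g\|_2^2\le\|g\|_{H^{-1}}^2+\|g\|_{H^{-1}}\|\nabla g\|_2$, and apply Lemma \ref{rage} to $f(t_0)$. We obtain
$$\frac1T\int_I\|w\|_{L^2(B_R)}^2\,dt\lesssim\big(o_{T\to\infty}(1)+\zeta T+\zeta^2T^2\big)a^2 .$$
Choose $T$ large. Then choose $\rho$, $\delta$ and finally $t_*$ so that $\zeta T$ is small.
\end{proof}

\begin{Lemma}\label{dec}
Let $0<\beta\le\alpha$ and $\beta<\mu$. There are $\rho,\delta>0$, depending only on $d,p,V,\beta$, such that \eqref{crit} implies $E(t)\lesssim t^{-\beta}$ for $t\ge1$.
\end{Lemma}
\begin{proof}
Let $c_1=\frac12(\mu-\beta)$. By Lemmas \ref{pc} and \ref{cpt}, and since $\beta\le\alpha$, there are $R$ and $C_1$ such that
\begin{equation}\label{mono}
(t^\beta E)'\le t^{\beta-1}\Big(-c_1\hh(w)+C_1\|w\|_{L^2(B_R)}^2\Big).
\end{equation}
Apply Lemma \ref{avg} with $\eps=c_1/(2C_1)$. By \eqref{crit}, for some $t_1\ge T$ its conclusion holds on every interval $[t_1+nT,t_1+(n+1)T]$, $n\ge0$. On such an interval $t^{\beta-1}$ varies by a factor of at most $2$. So the integral of the right side of \eqref{mono} over it is nonpositive. Hence $t^\beta E(t)$ is nonincreasing along the times $t_1+nT$. Between these times, use $tE'\le CE$, which also follows from \eqref{mono}.
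\end{proof}

\subsection{Proof of Theorem \ref{th2}}

Take $\rho$ and $\delta$ from Lemma \ref{dec} with $\beta=1$. Under \eqref{crit} we get $\|u(t)\|_{r_1}\lesssim E(t)^{1/2}\to0$. Since $\alpha<r_1$, it follows that $u(t)\to0$ in $L^\alpha$ on every ball. Therefore Lemma \ref{dec} applies with every admissible $\beta$, and \eqref{decay2} follows from (i). Choosing $\beta>1$, we obtain \eqref{scat} from Lemma \ref{sc}.

It remains to check \eqref{crit} in the three cases. In case (a), $\|u\|_{L^\alpha(B_\rho)}\lesssim\|u\|_{r_1}\lesssim\hh(u)^{1/2}$, and $\hh(u)$ is at most the energy. In case (b), $\alpha\le2$, so $\|u\|_{L^\alpha(B_\rho)}\lesssim\|u_0\|_2$. In case (c), Hardy's inequality gives $\mathcal B(f)\gtrsim\|\nabla f\|_2^2$. Together with \eqref{pc2} and Lemma \ref{cpt}, this implies $\mathcal B(f)\gtrsim\hh(f)$. Then \eqref{pc1} gives $tE'\le-c'E$ for some $c'>0$. Hence $E(t)\to0$, and \eqref{crit} holds. \qed

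\begin{thebibliography}{99}\small

\bibitem{AIMMU} K. Aoki, T. Inui, H. Miyazaki, H. Mizutani and K. Uriya, Modified scattering for inhomogeneous nonlinear Schr\"odinger equations with and without inverse-square potential, arXiv:2101.09423.

\bibitem{B} J. E. Barab, Nonexistence of asymptotically free solutions for a nonlinear Schr\"odinger equation, J. Math. Phys. 25 (1984), 3270--3273.

\bibitem{BFGV} J. Bellazzini, L. Forcella, V. Georgiev and N. Visciglia, Pseudoconformal characterizations of scattering in weighted Sobolev spaces for non-scaling-invariant mass-subcritical NLS, arXiv:2611.14390.

\bibitem{BM} G. Bourdaud and Y. Meyer, Fonctions qui op\`erent sur les espaces de Sobolev, J. Funct. Anal. 97 (1991), 351--360.

\bibitem{BGTV} N. Burq, V. Georgiev, N. Tzvetkov and N. Visciglia, $H^1$ scattering for mass-subcritical NLS with short-range nonlinearity and initial data in $\Sigma$, arXiv:2111.07802.

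\bibitem{C} T. Cazenave, Semilinear Schr\"odinger Equations, Courant Lecture Notes 10, AMS, 2003.

\bibitem{CW} T. Cazenave and F. B. Weissler, Rapidly decaying solutions of the nonlinear Schr\"odinger equation, Comm. Math. Phys. 147 (1992), 75--100.

\bibitem{CGV} S. Cuccagna, V. Georgiev and N. Visciglia, Decay and scattering of small solutions of pure power NLS in $\R$ with $p>3$ and with a potential, Comm. Pure Appl. Math. 67 (2014), 957--981.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, Schr\"odinger Operators, Springer, 1987.

\bibitem{FGLV} L. Fanelli, V. Georgiev, S. Lucente and N. Visciglia, Scattering for the defocusing two-dimensional NLS with an Aharonov--Bohm magnetic potential, arXiv:2611.33967.

\bibitem{GOV} J. Ginibre, T. Ozawa and G. Velo, On the existence of the wave operators for a class of nonlinear Schr\"odinger equations, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 60 (1994), 211--239.

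\bibitem{GV} J. Ginibre and G. Velo, On a class of nonlinear Schr\"odinger equations II, J. Funct. Anal. 32 (1979), 33--71.

\bibitem{IJ} A. D. Ionescu and D. Jerison, On the absence of positive eigenvalues of Schr\"odinger operators with rough potentials, Geom. Funct. Anal. 13 (2003), 1029--1081.

\bibitem{KP} A. Ka\l amajska and J. Peszek, On some nonlinear extensions of the Gagliardo--Nirenberg inequality with applications to nonlinear eigenvalue problems, Asymptot. Anal. 77 (2012), 169--196.

\bibitem{K} T. Kato, On nonlinear Schr\"odinger equations, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987), 113--129.

\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998), 955--980.

\bibitem{LZ} Z. Li and L. Zhao, Decay and scattering of solutions to nonlinear Schr\"odinger equations with regular potentials for nonlinearities of sharp growth, arXiv:1502.02212.

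\bibitem{M} H. Mizutani, Uniform Sobolev estimates for Schr\"odinger operators with scaling-critical potentials and applications, arXiv:1609.03253.

\bibitem{NO} K. Nakanishi and T. Ozawa, Remarks on scattering for nonlinear Schr\"odinger equations, NoDEA 9 (2002), 45--68.

\bibitem{PT} B. Pineau and M. A. Taylor, On the optimal Sobolev threshold for evolution equations with rough nonlinearities, arXiv:2505.14966.

\bibitem{PS} F. Pusateri and A. Soffer, Bilinear estimates in the presence of a large potential and a critical NLS in 3d, arXiv:2003.00312.

\bibitem{SW} J. Shen and Y. Wu, Scattering for defocusing mass sub-critical NLS, arXiv:2310.14688.

\bibitem{S} W. A. Strauss, Nonlinear scattering theory, in Scattering Theory in Mathematical Physics, Reidel, 1974, 53--78.

\bibitem{T} T. Tao, On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation, Dyn. Partial Differ. Equ. 1 (2004), 1--48.

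\bibitem{TY} Y. Tsutsumi and K. Yajima, The asymptotic behavior of nonlinear Schr\"odinger equations, Bull. Amer. Math. Soc. 11 (1984), 186--188.

\end{thebibliography}

\end{document}
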